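\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Inner variations and the $L^p$-Minkowski problem]{Inner variations, entropy and the $L^p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the known existence theorems for the $L^p$-Minkowski problem on $\mathbb{S}^n$ with $-n-1<p<1$. A minimizer of the entropy is shown to be a weak solution by comparing it only with its own subsets, so no flow, regularization or approximation of the measure is needed.
\end{abstract}

\subjclass[2020]{52A40, 35J96}

\maketitle

\section{Introduction}

Let $\alpha>0$ and $p=1-\frac1\alpha<1$. Lutwak's $L^p$-Minkowski problem \cite{Lut93} is the Monge-Amp\`ere equation
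$$
u^{1-p}\det(\bar\nabla^2_{ij}u+u\bar g_{ij})=f
$$
on the round sphere $(\Sn,\bar g)$. We study its weak form. For a convex body $\Omega\subset\R^{n+1}$ (a compact convex set with non-empty interior), write $|\Omega|$ for its volume, $u_\Omega(x)=\max_{y\in\Omega}\langle x,y\rangle$ for its support function and $S_\Omega$ for its surface area measure. A \emph{weak solution} for a finite Borel measure $\mu$ on $\Sn$ is a convex body $\Omega$ with $o\in\Omega$ and
\begin{equation}\label{eq:weak}
u_\Omega^{1-p}\,dS_\Omega=d\mu .
\end{equation}
The origin is allowed to lie on $\partial\Omega$. The smooth equation corresponds to $d\mu=f\,d\theta$, where $\theta$ is the Lebesgue measure on $\Sn$.

For $-n-1<p<1$, Chou, Wang \cite{CW} solved \eqref{eq:weak} when $f$ lies between two positive constants. For $0<p<1$, Chen, Li, Zhu \cite{CLZ17} treated all measures that are not concentrated on a great subsphere. For $p=0$, B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ} settled the even problem by means of the subspace concentration condition, and Chen, Li, Zhu \cite{CLZ19} showed that this condition remains sufficient without symmetry. For $-n-1<p<0$, Bianchi, B\"or\"oczky, Colesanti, Yang \cite{BBCY} allowed any non-negative $f\in L^{\frac{n+1}{n+1+p}}(\Sn)$. B\"or\"oczky, Guan \cite{BG} then derived all of these existence results from the anisotropic Gauss curvature flow of Andrews \cite{And00}. See B\"or\"oczky, Figalli, Ramos \cite{BFR} for background, and Shan \cite{Shan} for recent work on discrete measures when $p<0$.

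\medskip

{\it Entropy functional}. Let $\mu$ be a probability measure. The $p$-mean of a continuous function $v\geq0$ on $\Sn$ is
$$
M_p(v)=\Big(\int_{\Sn}v^p\,d\mu\Big)^{1/p}\ \ (p\neq0),\qquad
M_0(v)=\exp\int_{\Sn}\log v\,d\mu,
$$
where $M_p(v)=0$ if the integral diverges. The entropy of a convex body is
\begin{equation}\label{eq:entropy}
\E(\Omega)=\sup_{z\in\Omega}\,\log M_p(u_{\Omega-z}),
\end{equation}
and a point $z$ attaining the supremum is an \emph{entropy point}. The functional goes back to Firey \cite{Firey}; see also Guan, Ni \cite{GN} and Andrews, Guan, Ni \cite{AGN}. The idea of solving \eqref{eq:weak} by minimizing it at fixed volume is due to Chou, Wang \cite{CW}, and was carried out for polytopes by Zhu \cite{Zhu14}.

The difficulty with this idea is that the entropy point may lie on $\partial\Omega$, where the usual derivation of the Euler-Lagrange equation breaks down. The earlier proofs known to us get around this by approximation. In \cite{BBCY}, the integrand is modified to force the entropy point into the interior, the point is differentiated along a deformation, and the modification is removed in a limit. In \cite{BG}, one extracts a weak limit of a flow. In both papers this handles only special densities, and a second limit is needed to reach $\mu$.

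Our observation is that the entropy point can be left on the boundary. Its first order optimality condition bounds $\E(K)$ by a linear functional of $u_K$ for all $K\subset\Omega$. Shrinking a minimizer $\Omega$ therefore gives the inequality $dS_\Omega\geq c\,u_\Omega^{p-1}\,d\mu$. After multiplication by $u_\Omega$ the two sides have the same total mass, and the equation follows. This works for every $\mu$ and every $p<1$, and it leads to a direct proof of the main theorem of \cite{BG}.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $\alpha>\frac1{n+2}$ and $p=1-\frac1\alpha$, and let $\mu$ be a non-zero finite Borel measure on $\Sn$. Then \eqref{eq:weak} has a weak solution in each of the following cases.
\begin{description}
\item[(i)] $\alpha>1$ (that is, $0<p<1$), and no great subsphere carries the whole mass of $\mu$.
\item[(ii)] $\alpha=1$ (that is, $p=0$), and every linear subspace $L\subset\R^{n+1}$ with $1\leq\dim L\leq n$ has the following properties:
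\begin{description}
\item[(a)] $\mu(L\cap\Sn)\leq\frac{\dim L}{n+1}\,\mu(\Sn)$;
\item[(b)] if equality holds in (a), then ${\rm supp}\,\mu\subset L\cup\widetilde L$ for some subspace $\widetilde L$ complementary to $L$.
\end{description}
\item[(iii)] $\frac1{n+2}<\alpha<1$ (that is, $-n-1<p<0$), and $d\mu=f\,d\theta$, where $0\leq f\in L^r(\Sn)$ for $r=\frac{n+1}{n+2-1/\alpha}=\frac{n+1}{n+1+p}$.
\end{description}
\end{theorem}

Besides the Blaschke selection theorem and the formula $\int_{\Sn}u_\Omega\,dS_\Omega=(n+1)|\Omega|$, we use two classical facts from convexity (see Schneider \cite{Sch}). Let $B$ be the unit ball centered at $o$.

{\it John's theorem}. Every convex body in $\R^{n+1}$ has a translate $\Omega$ such that $E\subset\Omega\subset(n+1)E$ for some ellipsoid $E$ centered at $o$.

{\it Aleksandrov's lemma} \cite[Lemma 7.5.3]{Sch}. If $\Omega$ is a convex body and $g\in C(\Sn)$, then the Wulff shape
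$$
[u_\Omega+tg]=\{y\in\R^{n+1}:\langle x,y\rangle\leq u_\Omega(x)+tg(x)\mbox{ for all }x\in\Sn\}
$$
is a convex body for small $|t|$, and
\begin{equation}\label{eq:Aleks}
\frac{d}{dt}\Big|_{t=0}\big|[u_\Omega+tg]\big|=\int_{\Sn}g\,dS_\Omega .
\end{equation}
The position of the origin is irrelevant here, since translating $\Omega$ translates the Wulff shapes. For $n=0$, $S_\Omega$ is the counting measure on $\mathbb{S}^0$ and \eqref{eq:Aleks} is trivial.

\medskip

Section~\ref{sec:diam} shows that the entropy has a minimizer. Its estimates are those of \cite{BLYZ,BBCY,BG}, shortened because they are needed only for one fixed measure and only for ellipsoids. Section~\ref{sec:inner} contains the new argument. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}, using the splitting idea of \cite{BLYZ} when equality occurs in (a).

\section{Entropy and diameter estimates}\label{sec:diam}

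In this section and the next, $p<1$ and $\mu$ is a probability measure. Integrals are over $\Sn$ unless indicated otherwise. Put $\varphi(t)=t^p/p$ if $p\neq0$ and $\varphi(t)=\log t$ if $p=0$, with $\varphi(0)=\lim_{t\to0^+}\varphi(t)\in\{0,-\infty\}$. Then $\varphi$ is strictly increasing and concave, and
$$
\varphi'(t)=t^{p-1},\qquad \varphi(M_p(v))=\int\varphi(v)\,d\mu .
$$
The function $z\mapsto\int\varphi(u_{\Omega-z})\,d\mu$ is finite on ${\rm int}\,\Omega$. It is upper semicontinuous on $\Omega$ by Fatou's lemma, as the integrand is at most $\varphi({\rm diam}\,\Omega)$. Hence $\E(\Omega)$ is finite and an entropy point exists. By definition,
\begin{equation}\label{eq:basic}
\E(\lambda\Omega+z)=\E(\Omega)+\log\lambda,\qquad \E(K)\leq\E(\Omega)\ \mbox{ if }K\subset\Omega,
\end{equation}
for $\lambda>0$ and $z\in\R^{n+1}$. It follows that $\E$ is continuous on convex bodies: if $\Omega_k\to\Omega$ and, after a translation, $o\in{\rm int}\,\Omega$, then for each $\varepsilon\in(0,1)$ we have $(1-\varepsilon)\Omega\subset\Omega_k\subset(1+\varepsilon)\Omega$ for large $k$.

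For a linear subspace $L$ and $\delta>0$, let
$$
\Psi(L,\delta)=\{x\in\Sn:{\rm dist}(x,L)\leq\delta\}.
$$

\begin{theorem}\label{thm:min}
Suppose that $\mu$ satisfies (i) or (iii) of Theorem~\ref{thm:main}, or that $p=0$ and the inequality (a) is strict for every $L$. Then $\E$ attains its minimum among convex bodies of volume $|B|$.
\end{theorem}

\begin{proof}
Take a minimizing sequence $\Omega_k$. If the diameters are bounded, then after translations a subsequence converges to a compact convex set of volume $|B|$. This is a convex body, and it is a minimizer by continuity. So assume, passing to a subsequence, that ${\rm diam}\,\Omega_k\to\infty$. We derive the contradiction that $\E(\Omega_k)$ is not bounded above.

By John's theorem, we may assume that $\rho AB\subset\Omega_k\subset(n+1)\rho AB$, where $\rho>0$ and $A$ is a positive definite symmetric matrix with $\det A=1$. Comparing volumes gives $\frac1{n+1}\leq\rho\leq1$. Let $a_1\leq\dots\leq a_{n+1}=a$ be the eigenvalues of $A$, and let $e_1,\dots,e_{n+1}$ be corresponding orthonormal eigenvectors. All of these depend on $k$, and $a\to\infty$ because ${\rm diam}\,\Omega_k\leq2(n+1)a$. The support function $v(x)=\|Ax\|$ of $AB$ satisfies
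$$
\E(\Omega_k)\geq\log M_p(v)-\log(n+1),\qquad v(x)\geq a\,|\langle x,e_{n+1}\rangle| .
$$
It is thus enough to show that $M_p(v)\to\infty$ along a subsequence.

\medskip

\noindent{\bf Case 1} $0<p<1$.

The function $e\mapsto\int|\langle x,e\rangle|^p\,d\mu(x)$ is continuous, and it is positive on $\Sn$ by (i). If $c>0$ is its minimum, then $M_p(v)\geq c^{1/p}a\to\infty$.

\medskip

\noindent{\bf Case 2} $p=0$.

Let $L_i={\rm lin}\{e_1,\dots,e_i\}$ and $L_0=\{o\}$. Along a subsequence, each $L_i$ converges to an $i$-dimensional subspace $L_i^\infty$. As (a) is strict, we can fix $\delta\in(0,1)$ with $\mu(\Psi(L_i^\infty,2\delta))\leq\frac i{n+1}-\delta$ for $i=1,\dots,n$. Then, for large $k$,
\begin{equation}\label{eq:collar}
\mu(\Psi(L_i,\delta))\leq\frac i{n+1}-\delta,\qquad i=1,\dots,n.
\end{equation}
Given $x\in\Sn$, let $j\in\{1,\dots,n+1\}$ be the first index with $x\in\Psi(L_j,\delta)$. Then $v(x)\geq a_j\,{\rm dist}(x,L_{j-1})\geq\delta a_j$. Since the sets $\Psi(L_i,\delta)$ increase with $i$, this says that
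$$
\log v(x)\geq\log(\delta a)-\sum_{i=1}^n{\bf 1}_{\Psi(L_i,\delta)}(x)\log\frac{a_{i+1}}{a_i}.
$$
As $\det A=1$, we have $a_1\leq1$ and $\sum_{i=1}^n i\log\frac{a_{i+1}}{a_i}=(n+1)\log a$. Integrating and using \eqref{eq:collar}, we obtain
$$
\log M_0(v)\geq\log\delta+\delta\log\frac a{a_1}\geq\log\delta+\delta\log a\to\infty .
$$

\noindent{\bf Case 3} $-n-1<p<0$.

Polar coordinates give $\int v^{-(n+1)}\,d\theta=(n+1)|A^{-1}B|=\theta(\Sn)$. Outside the set $\Psi=\Psi(e_{n+1}^\bot,a^{-1/2})$ we have $v\geq a^{1/2}$. On $\Psi$ we use H\"older's inequality with the conjugate exponents $\frac{n+1}{|p|}$ and $r$, and find
$$
\int v^p\,d\mu\leq a^{p/2}+\theta(\Sn)^{\frac{|p|}{n+1}}\Big(\int_\Psi f^r\,d\theta\Big)^{1/r}.
$$
The right hand side tends to $0$, because $f^r$ is integrable and $\theta(\Psi)\to0$. Since $p<0$, this means that $M_p(v)\to\infty$.
\end{proof}

\section{Inner variations and minimizers of the entropy}\label{sec:inner}

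In this section $\mu$ is an arbitrary Borel probability measure on $\Sn$. We prove the following.

\begin{theorem}\label{thm:EL}
Let $p<1$. If a convex body minimizes $\E$ among convex bodies of the same volume, then a suitable translate of a dilate of it solves \eqref{eq:weak}.
\end{theorem}

The key is a linear upper bound for the entropy of subsets.

\begin{lemma}\label{lem:linear}
Let $\Omega$ be a convex body with $\E(\Omega)=0$ that has $o$ as an entropy point, and let $u=u_\Omega$. Then $u>0$ $\mu$-almost everywhere, the measure $d\nu=u^{p-1}\,d\mu$ is finite, $\int u\,d\nu=1$, and
\begin{equation}\label{eq:linear}
e^{\E(K)}\leq\int u_K\,d\nu\qquad\mbox{for every convex body }K\subset\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Since $M_p(u)=1$, the function $\varphi(u)$ is $\mu$-integrable with integral $\varphi(1)$. Fix $z\in{\rm int}\,\Omega$. For $0<s\leq1$, the function $u_{\Omega-sz}=u-s\langle\cdot,z\rangle$ is positive and continuous, so
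$$
Q_s=\frac{\varphi(u-s\langle\cdot,z\rangle)-\varphi(u)}{s}
$$
is $\mu$-integrable. As $o$ is an entropy point, $\int Q_s\,d\mu\leq0$. By concavity, $Q_s(x)$ increases to $-u(x)^{p-1}\langle x,z\rangle$ as $s$ decreases to $0$. This limit is $+\infty$ where $u(x)=0$, because $\langle x,z\rangle<0$ there. By monotone convergence, the limit is integrable and its integral is at most $0$. In particular, $u>0$ $\mu$-almost everywhere, and therefore $\int u\,d\nu=\int u^p\,d\mu=1$. Moreover,
\begin{equation}\label{eq:first-order}
\int\langle x,z\rangle\,d\nu(x)\geq0 .
\end{equation}
Thus $\int u_{\Omega-z}\,d\nu\leq1$, and $\nu$ is finite since $\min u_{\Omega-z}>0$. By continuity, \eqref{eq:first-order} holds for all $z\in\Omega$.

Now let $K\subset\Omega$ and $m=\int u_K\,d\nu$. For any $z\in K$, \eqref{eq:first-order} shows that $v=u_{K-z}$ satisfies $\int v\,d\nu\leq m$. Taking $z\in{\rm int}\,K$, we see that $m>0$. For any $z\in K$, we integrate the tangent line inequality $\varphi(v/m)\leq\varphi(u)+u^{p-1}(v/m-u)$ with respect to $\mu$ and get
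$$
\varphi\big(M_p(v)/m\big)\leq\varphi(1)+\frac1m\int v\,d\nu-1\leq\varphi(1).
$$
Hence $M_p(u_{K-z})\leq m$ for all $z\in K$, which is \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
Dilate and translate the minimizer to obtain a body $\Omega$ as in Lemma~\ref{lem:linear}. By \eqref{eq:basic}, minimality means that
$$
|K|\leq|\Omega|\,e^{(n+1)\E(K)}\qquad\mbox{for every convex body }K.
$$
Let $g\geq0$ be continuous on $\Sn$. For small $t\geq0$, the convex body $K=[u-tg]$ is contained in $\Omega$ and satisfies $u_K\leq u-tg$. So \eqref{eq:linear} gives
$$
\big|[u-tg]\big|\leq|\Omega|\Big(1-t\int g\,d\nu\Big)^{n+1},
$$
with equality at $t=0$. Comparing right derivatives at $t=0$ by means of \eqref{eq:Aleks}, we obtain
$$
\int g\,dS_\Omega\geq(n+1)|\Omega|\int g\,d\nu .
$$
As $g\geq0$ was arbitrary, $\sigma=S_\Omega-(n+1)|\Omega|\,\nu$ is a non-negative measure. On the other hand,
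$$
\int u\,d\sigma=(n+1)|\Omega|-(n+1)|\Omega|=0 .
$$
Since $u\geq0$, the measure $\sigma$ is concentrated on $\{u=0\}$. As $p<1$, we conclude that $u^{1-p}\,d\sigma=0$; that is,
$$
u^{1-p}\,dS_\Omega=(n+1)|\Omega|\,d\mu .
$$
Replacing $\Omega$ by $\lambda\Omega$ multiplies the left hand side by $\lambda^{n+1-p}$, so a dilate of $\Omega$ solves \eqref{eq:weak}.
\end{proof}

\noindent{\bf Remark.} The measure $\sigma$ records the part of $\partial\Omega$ whose supporting hyperplanes pass through $o$, which \eqref{eq:weak} does not see. It need not vanish. For example, if $\mu$ is supported in a closed hemisphere, as (i) allows, then $\sigma\neq0$, because $S_\Omega$ is never supported in a closed hemisphere. So the two-sided Euler-Lagrange equation $S_\Omega=(n+1)|\Omega|\,\nu$ is false in general.

\section{The Monge-Amp\`ere equation - proof of Theorem~\ref{thm:main}}\label{sec:main}

By dilation, it suffices to solve \eqref{eq:weak} up to a positive factor, and we may assume that $\mu(\Sn)=1$. Theorems~\ref{thm:min} and \ref{thm:EL} prove (i) and (iii). They also prove (ii) if (a) is strict for every $L$.

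We finish (ii) by induction on $n\geq0$. For $n=0$ there is no condition on the non-zero measure $\mu$, and the segment $[-\mu(\{-1\}),\mu(\{1\})]$ is a solution. Let $n\geq1$, and suppose that equality holds in (a) for some subspace $L_1$. Let $L_2$ be the complementary subspace given by (b), let $\ell_i=\dim L_i$, and let $\mu_i$ be the restriction of $\mu$ to $L_i\cap\Sn$. Then $\mu=\mu_1+\mu_2$, and $\mu_i$ has total mass $\frac{\ell_i}{n+1}$.

Each $\mu_i$ satisfies (a) and (b) in $L_i$. Indeed, for a non-zero proper subspace $N$ of $L_i$,
$$
\mu_i(N\cap\Sn)\leq\frac{\dim N}{n+1}=\frac{\dim N}{\ell_i}\,\mu_i(L_i\cap\Sn).
$$
If equality holds and $\widetilde N$ is the complement of $N$ given by (b) for $\mu$, then $\widetilde N\cap L_i$ is a complement of $N$ in $L_i$, and ${\rm supp}\,\mu_i\subset N\cup(\widetilde N\cap L_i)$. By induction, there are convex bodies $K_i$ in $L_i$ with $o\in K_i$ and $u_{K_i}\,dS_{K_i}=d\mu_i$, where surface area measure and volume are taken in $L_i$. Comparing total masses gives $|K_1|=|K_2|=\frac1{n+1}$.

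Let $P_i$ be the orthogonal projection onto $L_i$. The map $T=(P_1,P_2):\R^{n+1}\to L_1\times L_2$ has kernel $(L_1+L_2)^\bot=\{o\}$, so it is an isomorphism, and $T^{-1}$ multiplies volumes by a constant $c>0$. The convex body
$$
\Omega=T^{-1}(K_1\times K_2)
$$
contains $o$ and satisfies $P_i\Omega=K_i$, so $u_\Omega=u_{K_i}$ on $L_i$. To compute $S_\Omega$, let $g\in C(\Sn)$, and let $K_{i,t}$ be the Wulff shape in $L_i$ of the restriction of $u_\Omega+tg$ to $L_i\cap\Sn$. Then $P_i[u_\Omega+tg]\subset K_{i,t}$, and hence
$$
\big|[u_\Omega+tg]\big|\leq c\,|K_{1,t}|\,|K_{2,t}|
$$
for small $t$ of either sign, with equality at $t=0$. Both sides are differentiable at $t=0$ by \eqref{eq:Aleks}, so their derivatives agree there. As $g$ was arbitrary,
$$
S_\Omega=c\,\big(|K_2|\,S_{K_1}+|K_1|\,S_{K_2}\big)=\frac c{n+1}\,(S_{K_1}+S_{K_2}).
$$
Multiplying by $u_\Omega$ gives $u_\Omega\,dS_\Omega=\frac c{n+1}\,d\mu$, which completes the proof of Theorem~\ref{thm:main}. \qed

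\end{document}
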